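\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Pois}{\mathrm{Pois}}

\title{Travel Bans vs.\ Local Interventions:\\ A Short Proof via Infection Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Huang and Zhao determined the probability, timing and size of an SIR outbreak in two Erd\H{o}s--R\'enyi communities linked by rare travel. They also showed that a travel ban, imposed once the outbreak is noticeable in the first community, leaves these asymptotics unchanged, while a local intervention protects the second community. We give a short, self-contained proof of all three theorems. After the edges are averaged out, all non-traveling residents of a community feel the same infection pressure. One uniform law of large numbers shows that this pressure follows a scalar differential equation, from a few cases up to the final size. The proof uses no earlier result on epidemics, no continuous-time branching process and no spectral analysis.
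\end{abstract}

\section{Introduction}

When an epidemic breaks out in one region, a neighboring region can close its border or reduce transmission at home. Borgs, Huang and Zhao \cite{BHZ} compared these two responses in a stochastic model with two communities of $n$ individuals, who make short trips at a rate of order $n^{-\alpha}$. If the epidemic grows at rate $\lambda$, then a large outbreak reaches the second population at time about $\alpha\lambda^{-1}\ln n$, long before it becomes noticeable in the first at time about $\lambda^{-1}\ln n$. By then it is too late for a travel ban, but not for a local intervention.

The proof in \cite{BHZ} has several layers. Its lower bounds combine results on single-community epidemics, largely quoted from the literature, with a lemma on multiple seeds and a coupling of two exploration processes. Its upper bounds come from a $16\times16$ drift matrix, analyzed by a perturbation expansion. The matrix analysis is then adapted for the end of the epidemic and for each intervention.

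In this paper we prove the same theorems from one scalar differential equation. It gives upper and lower bounds on the growth, as well as the final size, in both communities. Three short arguments complete the proof: one for the first $\ln n$ cases, one for the passage between the communities, and one for extinction. The single-community facts that we need are proved along the way.

\paragraph{Related work.}
The model and the theorems are those of \cite{BHZ}, and we know of no other proof of them. We also keep three ideas from that paper: setting aside everyone who travels before time $\ln^2n$, seeding the second community through travelers with a prescribed itinerary, and deducing extinction from herd immunity.

Our main tool is the threshold construction of Sellke \cite{Sel}. Reinert \cite{Rei} combined it with empirical measures to follow a homogeneously mixing epidemic in time, starting from a positive fraction of infectives. Neal \cite{Nea} studied final sizes on Erd\H{o}s--R\'enyi graphs by constructing the graph together with the epidemic, and Ball and Clancy \cite{BC} studied final sizes when infectives move between groups. The reduction of SIR dynamics to one equation goes back to Kermack and McKendrick \cite{KM}, and our equation is the Poisson case of Miller's \cite{Mil} after a linear change of variable. Our extinction argument is the usual first-moment count of paths from first passage percolation. What we add is the observation that the threshold construction survives travel, and that an error bound \emph{relative} to the current size of the outbreak lets one equation cover all of its growth.

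Finer results for a single static network appear in \cite{BR,JLW,LST}. Travel controls in a compartmental exporter--importer model are studied in \cite{ADH}. We use none of these results.

\section{The Two-Community Epidemic Model}

We recall the model of \cite{BHZ}. The constants $c,\beta,\gamma,\rho_H>0$ and $\alpha\in(0,1)$ are fixed, and $n\to\infty$.

\paragraph{Contact Network} The population is $V=V_1\cup V_2$, where $V_j$ consists of the $n$ individuals whose home is community $j$. Each pair in $V$ is joined independently with probability $p=c/n$. An edge is \emph{active} while its endpoints are in the same community.

\paragraph{Travel Dynamics} Individuals move independently, leaving home at rate $\rho_T=\Theta(n^{-\alpha})$ and returning at rate $\rho_H$. We call the trajectory of an individual its \emph{itinerary}. One individual $v_0\in V_1$ starts at home, and all others start from the stationary law.\footnote{Up to relabeling, choosing $v_0$ uniformly among the members of $V_1$ who are at home changes the law by $o(1)$ in total variation.}

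\paragraph{SIR Dynamics} At time $0$, $v_0$ is infectious and everyone else is susceptible. Infection crosses each active edge at rate $\beta$. Once infected, $v$ is infectious for an independent period $D_v\sim\Exp(\gamma)$ and then recovers. Let $S_j(t),I_j(t),R_j(t)$ count the susceptible, infectious and recovered members of $V_j$, and put $Y_j=I_j+R_j$ and $Y=Y_1+Y_2$.

\paragraph{Key parameters} The reproduction number and growth rate are
\[
R_0=\frac{c\beta}{\beta+\gamma},\qquad \lambda=c\beta-\beta-\gamma .
\]
With $D\sim\Exp(\gamma)$, let $\pi$ and $r_\infty$ be the largest solutions in $[0,1]$ of
\begin{equation}\label{eq:fixed}
1-\pi=\E\exp\bigl(-c\pi(1-e^{-\beta D})\bigr),\qquad 1-r_\infty=e^{-R_0r_\infty}.
\end{equation}
Both are less than $1$, and both are positive exactly when $R_0>1$.

\section{Results}

\paragraph{Heuristics.}
The first outbreak has size about $e^{\lambda t}$. A fraction of order $n^{-\alpha}$ of its cases travel, so the second outbreak has size about $n^{-\alpha}e^{\lambda t}$. Each stops growing when it reaches $r_\infty n$. All the exponents below can be read off from these two expressions.

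\paragraph{Formal statements.}
Fix $\epsilon\in(0,r_\infty)$, or any $\epsilon>0$ if $R_0\le1$, and define
\[
\tau_j(\epsilon)=\inf\{t:Y_j(t)\ge\epsilon n\},\qquad \tau_{1\to2}=\inf\{t:I_2(t)>0\}.
\]
A \emph{large outbreak} is the event $\cO=\{R_1(\infty)+R_2(\infty)\ge\ln n\}$. We write w.h.p.\ for ``with probability tending to $1$''.

\begin{theorem}[No intervention \cite{BHZ}]\label{thm:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\Pr(\cO)\to\pi$.
\item Given $\cO^c$, the duration and total size of the epidemic are bounded in probability. Moreover, w.h.p.\ the infection reaches neither $V_2$ nor community $2$, and $\tau_1(\epsilon)=\tau_2(\epsilon)=\infty$.
\item Let $R_0>1$. Given $\cO$, we have $R_j(\infty)/n\pto r_\infty$ for $j=1,2$,
\[
\frac{\lambda}{\ln n}\bigl(\tau_{1\to2},\tau_1(\epsilon),\tau_2(\epsilon)\bigr)\pto(\alpha,1,1+\alpha),
\qquad
\frac{\ln Y_2(\tau_1(\epsilon))}{\ln n}\pto1-\alpha,
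\]
and w.h.p.\ the epidemic is over by time $C\ln n$, for a constant $C$.
\end{enumerate}
\end{theorem}

\begin{definition}[Interventions]
A \emph{travel ban} freezes everyone's location. An \emph{intra-community intervention} in community $2$ replaces $c,\beta$, for contacts made there, by constants $c',\beta'$ with $R_0':=c'\beta'/(\beta'+\gamma)<1$. The old and new edge indicators of a pair may have any joint law, and are i.i.d.\ across pairs. Thus edges may be kept, thinned or redrawn.
\end{definition}

\begin{theorem}[Travel ban \cite{BHZ}]\label{thm:ban}
Every conclusion of Theorem~\ref{thm:main} remains true if a travel ban starts at time $\tau_1(\epsilon)$.
\end{theorem}

\begin{theorem}[Intra-community intervention \cite{BHZ}]\label{thm:local}
Let $R_0>1$, and let an intra-community intervention start in community $2$ at time $\tau_1(\epsilon)$. Then Theorem~\ref{thm:main} remains true, apart from the limits for $\tau_2(\epsilon)$ and $R_2(\infty)$. Given $\cO$, we have instead $\ln R_2(\infty)/\ln n\pto1-\alpha$.
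\end{theorem}

\section{Discussion}

The proof needs very little information about travel. Few people travel, each of them exerts a pressure $O(1/n)$ on any other individual, and some of them make one well-timed trip. Nothing else about their movements matters at the precision of the theorems. This is why we need not track the travel states of edges, and why the travel ban requires no new estimate.

The price of such crude bounds is that, like \cite{BHZ}, we locate the stopping times only up to $o(\ln n)$. In particular, we do not determine the lower-order delay caused by a ban.

\section{Proof Overview}

The complete proofs are in the appendix. Besides the inequalities of Markov, Chebyshev and Gr\"onwall, they use two textbook facts. The total variation distance between $\Bin(m,q)$ and $\Pois(m'q)$ is at most $mq^2+|m-m'|q$. A Galton--Watson tree with nonconstant offspring number and offspring generating function $g$ survives with probability equal to the largest root in $[0,1]$ of $1-x=g(1-x)$.

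\paragraph{Thresholds.} We replace the edges by one exponential threshold per individual. An individual is infected when the pressure it has received reaches its threshold. The non-travelers of community $j$ share a pressure $H_j(t)$, so their number of cases is an empirical distribution function evaluated at $H_j(t)$.

\paragraph{One differential equation.} On an event where these empirical distributions are close to their means, a smoothed version $z_j$ of $H_j$ approximately solves
\[
z'=F(z),\qquad F(z):=c\beta(1-e^{-z})-(\beta+\gamma)z,
\]
and $Y_j\approx n(1-e^{-z_j})$. The slope $F'(0)=\lambda$ gives the times, and the positive zero of $F$ gives the final size.

\paragraph{Seeding and extinction.} A binomial count supplies travelers who start the equation in community $2$. Once both communities have herd immunity, a first-moment bound excludes long chains of transmission.

\paragraph{Interventions.} A ban starts after the seeding and affects no other step. Under a local intervention, the pressure in community $2$ satisfies a linear inequality with coefficient $R_0'<1$.

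\appendix
\section*{Appendix}

Throughout, $n$ is large and
\[
T=\ln^2n,\qquad \mu=n^{-\alpha}\ln^4n,\qquad L=\sqrt{\ln n},\qquad \eta=L^{-1/5}.
\]
Note that $\mu\ll\eta\ll1\ll\eta L$. Implied constants are deterministic and do not depend on $n$ or $t$.

\section{Preliminaries}

\subsection{The Threshold Construction}

Let the \emph{exposure} $a_{uv}(t)$ be the time in $[0,t]$ during which $u$ is infectious and in the same community as $v$. Give each unordered pair its edge indicator $\xi_{uv}$ and an independent clock $E_{uv}\sim\Exp(1)$. In the model, a susceptible $v$ is infected as soon as $\beta\xi_{uv}a_{uv}(t)\ge E_{uv}$ for some $u$. One clock per pair suffices, since only the endpoint infected first can infect the other. We call this the \emph{edge construction}.

A pair withstands an exposure $a$ with probability $e^{-\phi(a)}$, where
\begin{equation}\label{eq:phi}
\phi(a)=-\ln\bigl(1-p(1-e^{-\beta a})\bigr),\qquad
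\phi'(a)=\bigl(1+O(1/n)\bigr)\frac{c\beta}{n}e^{-\beta a},\qquad \phi\le\frac{2c}{n}.
\end{equation}
Define the \emph{pressure} on $v$ by $H_v(t)=\sum_{u\in V}\phi(a_{uv}(t))$. It is continuous and nondecreasing.

\begin{lemma}\label{lem:sellke}
Give each $v\ne v_0$ an independent threshold $Q_v\sim\Exp(1)$, put $Q_{v_0}=0$, and infect $v$ as soon as $H_v(t)\ge Q_v$. Then the itineraries, infectious periods and infection times have the same joint law as in the edge construction.
\end{lemma}

\begin{proof}
Condition on the itineraries, the periods, and the identities and times of the first $k$ infections, the last at time $s$. Until the next infection, all exposures are known functions of time.

In the edge construction, all that is known about a pair with a susceptible endpoint $v$ is that it has withstood the exposure $a_{uv}(s)$. These pairs therefore remain independent, and each withstands the exposure up to time $t$ with probability $e^{-\phi(a_{uv}(t))+\phi(a_{uv}(s))}$. So the susceptibles have independent tentative infection times, that of $v$ exceeds $t$ with probability $e^{-H_v(t)+H_v(s)}$, and the earliest is the next infection.

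With thresholds, all that is known about a susceptible $v$ is that $Q_v>H_v(s)$. By lack of memory, the next infection has the same description. Induct on $k$.
\end{proof}

We use thresholds everywhere except in Section~\ref{sec:herd}.

\subsection{A Uniform Law of Large Numbers}

Let $\cT$ be the set of \emph{travelers}, whose itinerary is away from home at some time in $[0,T]$. Let $U_j=V_j\setminus\cT$, list $U_1$ as $u_1,u_2,\dots$ in order of increasing threshold, and put
\[
N_j(h,x)=\#\{v\in U_j:Q_v\le h,\ D_v>x\}.
\]

\begin{lemma}\label{lem:good}
The event $\cG$ that the following four statements hold has probability tending to $1$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $v_0\notin\cT$ and $|\cT|\le\mu n$.
\item $\#\{v\in\cT:Q_v\le h\}\le\mu nh$ for all $h\ge1/n$.
\item $N_j(h,x)=n(1-e^{-h})e^{-\gamma x}+O(\eta(nh+L))$, uniformly in $h,x\ge0$ and $j=1,2$.
\item $D_{u_i}\le(2/\gamma)\ln\ln n$ for all $i\le\lceil\ln n\rceil$.
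\end{enumerate}
\end{lemma}

\begin{proof}
An individual is a traveler with probability at most $\rho_T/\rho_H+\rho_TT=O(\mu/\ln^2n)$, so Markov's inequality gives (G1). It also shows that, for a given $h$, the count in (G2) without $v_0$ exceeds $\mu nh/2$ with probability $O(1/\ln^2n)$. A union bound over $h=2^i/n$, $0\le i\le\lceil\log_2n\rceil$, gives (G2) for $h\le1$ by monotonicity. For $h>1$ it follows from (G1). The $D_{u_i}$ are i.i.d.\ $\Exp(\gamma)$, so (G4) is a union bound.

For (G3), regard $N_j$ as a nondecreasing function of $w=1-e^{-h}$ and $y=e^{-\gamma x}$ on $[0,1]^2$. It is a sum of independent indicators, with mean $nwy+O(\mu nw+1)$ and variance at most $nw$. Take a grid with spacing at most $\eta$ and $O(1/\eta)$ points in $y$, and with points
\[
w_i=\min\{1,\ L((1+\eta)^i-1)/n\},\qquad i=0,1,\dots,
\]
in $w$, ending when $w_i=1$. By Chebyshev's inequality, $N_j$ deviates from its mean at $(w_i,y)$ by more than $\eta L(1+\eta)^i$ with probability at most $\eta^{-2}L^{-1}(1+\eta)^{-i}$. The sum over the grid is $O(\eta^{-4}L^{-1})=o(1)$.

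If $(w,y)$ lies in a cell with $w_i\le w\le w_{i+1}$, then $L(1+\eta)^i\le nw+L$. Hence the errors at the corners, and the variation of $nwy$ across the cell, are $O(\eta(nw+L))$. Monotonicity and $w\le h$ give (G3).
\end{proof}

\section{Travelers and Non-Travelers}

Let $H_j(t)$ be the pressure on an individual who spends all of $[0,t]$ in community $j$. For $t\le T$, a member $v$ of $U_j$ has been infected by time $t$ exactly when $Q_v\le H_j(t)$.

Let $Y_\cT(t)$ count the travelers infected by time $t$. Each of them has threshold at most $2cY(t)/n$ by \eqref{eq:phi}. So on $\cG$, (G1) and (G2) give
\begin{equation}\label{eq:trav}
Y_\cT(t)\le\mu n,\qquad Y_\cT(t)=O(\mu Y(t)).
\end{equation}
Only a traveler can be the first to exert pressure in community $2$. Hence, on $\cG$ and for $t\le T$,
\begin{equation}\label{eq:zero}
Y_\cT(t)=0\quad\Longrightarrow\quad H_2(t)=0\ \text{ and }\ Y_2(t)=0.
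\end{equation}

\subsection{The Early Stage}

Let $k_n=\lceil\ln n\rceil$, and let $Z$ be the total size of a Galton--Watson tree with mixed Poisson offspring law $\Pois(c(1-e^{-\beta D}))$. By \eqref{eq:fixed}, $\Pr(Z=\infty)=\pi$.

\begin{proposition}\label{prop:early}
On $\cG$, the first $\min\{Y(\infty),k_n\}$ individuals infected are $u_1,u_2,\dots$, in this order. If someone is infectious at time $t$ and $Y(t)\le k\le k_n$, then
\begin{equation}\label{eq:earlytime}
t\le D_{u_1}+\dots+D_{u_k}\le(2k/\gamma)\ln\ln n.
\end{equation}
Moreover, the epidemic can be coupled with $Z$ so that w.h.p.\ $\min\{Y(\infty),k_n\}=\min\{Z,k_n\}$.
\end{proposition}

\begin{proof}
Suppose that $t\le T$ and $Y(t)\le k_n$. By \eqref{eq:trav} and \eqref{eq:zero}, only members of $U_1$ have been infected, necessarily in order of threshold. If someone is still infectious, their infectious periods cover $[0,t]$, which gives \eqref{eq:earlytime}. The bound there is less than $T$, so before time $T$ the epidemic has either ended or exceeded $k_n$ cases. This proves the first two claims.

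Put $s_k=\sum_{i\le k}\phi(D_{u_i})$. It follows that the epidemic ends with $k<k_n$ cases exactly when $k$ is the first index with $Q_{u_{k+1}}>s_k$. This index is the size of the tree rooted at $u_1$ in which the children of $u_i$ are the members of $U_1$ with threshold in $(s_{i-1},s_i]$.

Condition on itineraries satisfying (G1), and explore this tree in order, revealing $D_{u_i}$ at step $i$. By lack of memory, $u_i$ has $\Bin(m,p(1-e^{-\beta D_{u_i}}))$ children, where $m$ counts the members of $U_1$ not yet found. Until $k_n$ have been found, $m=n-O(\mu n)$, so this law is within $O(\mu)$ of $\Pois(c(1-e^{-\beta D_{u_i}}))$ in total variation. The coupling thus fails with probability $O(\mu k_n)=o(1)$.
\end{proof}

\subsection{The Differential Equation}

For the rest of this section, assume $R_0>1$ and put $\ell=\lambda^{-1}\ln n$. The function $F$ is strictly concave, with $F(0)=0$ and $F'(0)=\lambda$. By \eqref{eq:fixed}, its positive zero is $z_\infty=R_0r_\infty$, and $1-e^{-z_\infty}=r_\infty$. The inequality $F'(z_\infty)<0$ says that
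\begin{equation}\label{eq:herd}
1-r_\infty<1/R_0.
\end{equation}
Define
\begin{equation}\label{eq:z}
z_j(t)=\int_0^tc\beta e^{-(\beta+\gamma)x}\bigl(1-e^{-H_j(t-x)}\bigr)\,dx,
\qquad\text{so that}\qquad
z_j'=c\beta(1-e^{-H_j})-(\beta+\gamma)z_j.
\end{equation}
Since $H_j$ is nondecreasing, $z_j\le R_0(1-e^{-H_j})$. Therefore $z_j'\ge0$ and $z_j\le R_0$.

\begin{proposition}\label{prop:ode}
Put $e_j=\eta(z_j+L/n)$. There is a constant $C$ such that on $\cG$, for $t\le T$ and $j=1,2$, each of
\[
H_j-z_j,\qquad z_j'-F(z_j),\qquad Y_j/n-(1-e^{-z_j})
\]
lies between $-Ce_j$ and $C(e_j+Y_\cT/n)$.
\end{proposition}

\begin{proof}
A member $u$ of $U_j$ infected at time $t_u$ contributes
$\int_0^t\phi'(x)\mathbf 1\{t_u\le t-x,\ D_u>x\}\,dx$
to $H_j(t)$. Non-travelers of the other community contribute nothing, and travelers contribute a total $J_j(t)\in[0,2cY_\cT(t)/n]$. Summing, and then using (G3) and \eqref{eq:phi}, we get
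\begin{align*}
H_j(t)&=\int_0^t\phi'(x)\,N_j\bigl(H_j(t-x),x\bigr)\,dx+J_j(t)\\
&=z_j(t)+J_j(t)+O\bigl(\eta(H_j(t)+L/n)\bigr).
\end{align*}
Thus $H_j=(1+O(\eta))(z_j+J_j)+O(\eta L/n)$, which proves the first claim. The second follows from \eqref{eq:z}, because $1-e^{-h}$ is increasing and $1$-Lipschitz. For the third, apply (G3) to both ends of
\[
N_j(\min\{H_j,z_j\},0)\le Y_j\le N_j(H_j,0)+Y_\cT
\]
and use the first claim.
\end{proof}

\subsection{Upper Bounds}

\begin{proposition}\label{prop:upper}
On $\cG$, for each fixed $s>0$ and $j=1,2$,
\[
Y(s\ell)\le n^{s+o(1)},\qquad Y_2(s\ell)\le n^{s-\alpha+o(1)},\qquad Y_j(T)\le(r_\infty+o(1))n.
\]
\end{proposition}

\begin{proof}
Let $W=n(z_1+z_2)+L$. Proposition~\ref{prop:ode} gives $Y=O(W+Y_\cT)$, so \eqref{eq:trav} yields $Y=O(W)$ and $Y_\cT=O(\mu W)$. As $F(z)\le\lambda z$, we also get $W'\le\lambda_nW$, where $\lambda_n=\lambda+C\eta$ for a large constant $C$. Hence
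\[
Y(t)=O(Le^{\lambda_nt}),\qquad Y_\cT(t)=O(\mu Le^{\lambda_nt}).
\]
This proves the first bound, since $e^{\lambda_ns\ell}=n^{s+o(1)}$.

By \eqref{eq:zero}, the functions $z_2,z_2',Y_2$ all vanish while $Y_\cT=0$. So for $j=2$ we may replace $L$ by $LY_\cT$ in Proposition~\ref{prop:ode}, which gives
\[
nz_2'\le\lambda_n\,nz_2+O(LY_\cT),\qquad Y_2=O(nz_2+LY_\cT).
\]
By Gr\"onwall's inequality, $Y_2(t)=O(\mu L^2(1+t)e^{\lambda_nt})$. This proves the second bound.

Finally, since $z_j\le R_0$ and $Y_\cT\le\mu n$, all errors in Proposition~\ref{prop:ode} are $O(\eta)$. Then $z_j'\ge0$ forces $F(z_j)\ge-O(\eta)$, so $z_j\le z_\infty+o(1)$ and $Y_j/n\le r_\infty+o(1)$.
\end{proof}

\subsection{Lower Bounds}

Let $\sigma_j=\inf\{t:H_j(t)\ge L/n\}$. We show that the equation takes over at time $\sigma_j$, and then bound $\sigma_j$.

\begin{proposition}\label{prop:lower}
Fix $s>0$. On $\cG\cap\{\sigma_j\le T/2\}$, at time $\sigma_j+s\ell$ we have
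\[
\min\{nH_j,Y_j\}\ge n^{s-o(1)}\quad\text{if }s<1,\qquad\qquad Y_j\ge(r_\infty-o(1))n\quad\text{if }s>1.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:z}, from time $\sigma_j+1$ on, $z_j$ is at least a constant multiple of $L/n$. In particular $z_j\ge1/n$ and $e_j=O(\eta z_j)$.

Fix $b\in(0,z_\infty)$. On $(0,b]$ we have $z=O(F(z))$ and $1/F(z)=1/(\lambda z)+O(1)$. So Proposition~\ref{prop:ode} gives $z_j'\ge(1-O(\eta))F(z_j)$ while $z_j\le b$. Therefore $z_j$ reaches any level $y\in[1/n,b]$ by time
\[
\sigma_j+1+(1+O(\eta))\int_{1/n}^y\frac{dz}{F(z)}=\sigma_j+\frac{\ln(ny)}{\lambda}+o(\ln n)<T,
\]
and it does not decrease afterwards. Proposition~\ref{prop:ode} also gives $H_j\ge(1-O(\eta))z_j$ and $Y_j\ge(1-O(\eta))n(1-e^{-z_j})$. If $s<1$, take $y=n^{s'-1}$ and let $s'\uparrow s$. If $s>1$, take $y=b$ and let $b\uparrow z_\infty$.
\end{proof}

\begin{proposition}\label{prop:seed}
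On $\cG\cap\cO$ we have $\sigma_1=o(\ln n)$. For each fixed $s>\alpha$, $\Pr(\cO\cap\{\sigma_2>s\ell\})\to0$.
\end{proposition}

\begin{proof}
On $\cG\cap\cO$, Proposition~\ref{prop:early} shows that $2L$ members of $U_1$ are infected by a time $O(L\ln\ln n)=o(\ln n)$. By (G3), $N_1(L/n,0)<2L$, so $H_1>L/n$ at that time. This proves the first claim.

For the second, choose $a>\alpha$ and $\delta\in(0,a)$ with $a+\delta<\min\{s,1\}$ and $2\delta\gamma/\lambda<a-\alpha$. Put $t_\pm=(a\pm\delta)\ell$. On $\cG\cap\cO$, the bound $H_1\le2cY/n$ and Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\begin{equation}\label{eq:window}
H_1(t_-)<n^{a-1},\qquad H_1(t_+)>2n^{a-1}.
\end{equation}
Call $v\in V_1\setminus\{v_0\}$ a \emph{carrier} if
\begin{itemize}
\item $n^{a-1}<Q_v\le2n^{a-1}$,
\item $D_v>t_+-t_-+2$, and
\item $v$ is at home throughout $[0,t_+]$, leaves during $(t_+,t_++1)$, and stays away for at least two time units.
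\end{itemize}
These conditions are independent, and have probabilities of order $n^{a-1}$, $n^{-2\delta\gamma/\lambda}$ and $n^{-\alpha}$. So the number of carriers is binomial with mean of order $n^{a-\alpha-2\delta\gamma/\lambda}$, a positive power of $n$. Hence w.h.p.\ there are at least $\ln n$ carriers.

A carrier feels the pressure $H_1$ up to time $t_+$, so by \eqref{eq:window} it is infected during $(t_-,t_+]$. It is therefore infectious and in community $2$ throughout $[t_++1,t_++2]$. Thus $H_2(t_++2)\ge\phi(1)\ln n\ge L/n$, and $\sigma_2\le t_++2<s\ell$.
\end{proof}

\subsection{Extinction}\label{sec:herd}

\begin{proposition}\label{prop:end}
Fix $s_*\in(0,1/R_0)$, and let $\mathcal H$ be the event that \textup{(G1)} holds and $S_j(2\ell)\le s_*n$ for $j=1,2$. There is a constant $C$ such that
$\Pr(\mathcal H\cap\{\text{someone is infectious at time }C\ln n\})\to0$.
\end{proposition}

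\begin{proof}
By Lemma~\ref{lem:sellke} we may use the edge construction. Condition on the itineraries and on the history up to time $2\ell$, and suppose that $\mathcal H$ holds. Let $\cS$ be the set of susceptibles at that time. The history does not involve the periods of members of $\cS$ or the variables of pairs inside $\cS$, so these keep their original joint law.

Call an ordered pair $(u,v)$ in $\cS$ \emph{open} if $\xi_{uv}=1$ and either one of $u,v$ is a traveler, or both lie in the same $U_j$ and $E_{uv}\le\beta D_u$. Up to time $T$, transmission inside $\cS$ uses only open pairs.

Since $c\,\E[1-e^{-\beta D}]=R_0$, we can fix $\theta\in(0,\gamma/2]$ with
\[
\kappa:=s_*c\,\E\bigl[e^{\theta D}(1-e^{-\beta D})\bigr]<1.
\]
Let $M_{uv}=\E[e^{\theta D_u}\mathbf 1\{(u,v)\text{ open}\}]$, and note that $\E e^{\theta D}\le2$. For a non-traveler $u$, the sum of $M_{uv}$ over non-travelers $v$ is at most $\kappa$. If $u$ or $v$ is a traveler, then $M_{uv}\le2c/n$. Let $f=1$ on non-travelers and $f=B:=\max\{1,4c/\kappa\}$ on travelers. Then
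\[
\sum_{v\in\cS}M_{uv}f(v)\le\kappa f(u)+2c\mu B\le\frac{1+\kappa}{2}f(u)\qquad\text{for all }u\in\cS.
\]
Different steps of a path with distinct vertices involve independent variables. Summing over all such open paths $(v_1,\dots,v_k)$ in $\cS$, with $k\ge1$, gives
\[
\E\sum_{\text{open paths}}e^{\theta(D_{v_1}+\dots+D_{v_k})}\le2\sum_{k\ge1}\sum_{u\in\cS}(M^{k-1}f)(u)=O(n).
\]
By Markov's inequality, w.h.p.\ the periods along every open path sum to at most $(2/\theta)\ln n$. Also, without any conditioning, w.h.p.\ $\max_{v\in V}D_v\le(2/\gamma)\ln n$.

Suppose that someone is infectious at a time $t\in(2\ell,T]$. Trace the chain of infectors back until it leaves $\cS$. The individual reached has recovered by time $2\ell+\max_vD_v$, and the rest of the chain is empty or an open path. Hence $t\le(2/\lambda+2/\gamma+2/\theta)\ln n$, and any larger constant $C$ will do.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

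\begin{proof}
(a) By Proposition~\ref{prop:early}, $\Pr(\cO)=\Pr(Z\ge k_n)+o(1)\to\pi$.

(b) We have $\Pr(\cO^c)\to1-\pi>0$ and
\[
\Pr(\cO^c\cap\{Y(\infty)>k\})\le\Pr(k<Z<\infty)+o(1),
\]
so the size is bounded in probability. On $\cG\cap\{Y(\infty)\le k\}$, \eqref{eq:earlytime} bounds the duration by a sum of $k$ independent $\Exp(\gamma)$ variables, so the duration is bounded in probability too. On $\cG\cap\cO^c$ only members of $U_1$ are infected, and they all recover before time $T$, while still at home. Both $\tau_j(\epsilon)$ are infinite because $\ln n<\epsilon n$.

(c) Since $\pi>0$, events of probability $o(1)$ keep this property after conditioning on $\cO$. Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:seed} then show that, given $\cO$ and for each fixed $s>0$, w.h.p.
\[
Y_1(s\ell)=\begin{cases}n^{s+o(1)},&s<1,\\ (r_\infty+o(1))n,&s>1,\end{cases}
\qquad
Y_2(s\ell)=\begin{cases}0,&s<\alpha,\\ n^{s-\alpha+o(1)},&\alpha<s<1+\alpha,\\ (r_\infty+o(1))n,&s>1+\alpha.\end{cases}
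\]
As $Y_1$ and $Y_2$ are nondecreasing, this gives $(\tau_{1\to2},\tau_1(\epsilon),\tau_2(\epsilon))/\ell\pto(\alpha,1,1+\alpha)$. For every small $\delta>0$, w.h.p.\ $Y_2(\tau_1(\epsilon))$ lies between $Y_2((1-\delta)\ell)$ and $Y_2((1+\delta)\ell)$. This gives its exponent $1-\alpha$.

Taking $s=2$ shows that $S_j(2\ell)/n\pto1-r_\infty$. By \eqref{eq:herd} and Proposition~\ref{prop:end}, w.h.p.\ the epidemic is over by time $C\ln n<T$. Then $R_j(\infty)=Y_j(T)$, which lies between $Y_j(2\ell)$ and $(r_\infty+o(1))n$.
\end{proof}

\section{Interventions}

Write $\tau=\tau_1(\epsilon)$. When finite, it is one of the infection times.

\begin{proof}[Proof of Theorem~\ref{thm:ban}]
Treat the itineraries as plans that are followed until time $\tau$, and define $\cT$, $\cG$ and the carriers from the plans. Between infections, the exposures are still known functions of time, so Lemma~\ref{lem:sellke} holds.

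The rest of the proof uses only two facts about actual locations. The first is that $U_j$ stays in community $j$ during $[0,T]$, which the ban preserves. The second, used only in Proposition~\ref{prop:seed}, is that carriers follow their plans until time $t_++2$. This holds on $\cG$, because $a+\delta<1$ and Proposition~\ref{prop:upper} imply $\tau>t_++2$. So the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\begin{remark}
The same proof covers a ban that starts much earlier, when $Y_1$ first reaches $n^b$ for a fixed $b\in(\alpha,1)$. It suffices to choose $a+\delta<b$ in Proposition~\ref{prop:seed}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Split the exposure of a pair as $a+a'$, where $a'$ is the part accrued in community $2$ after time $\tau$. Let $\xi'$ be the new edge indicator. The pair transmits when $\beta\xi a+\beta'\xi'a'$ reaches its clock. The proof of Lemma~\ref{lem:sellke} therefore applies with $\phi$ replaced by
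\[
\Phi(a,a')=-\ln\E\,e^{-\beta\xi a-\beta'\xi'a'}\le 2(c+c')/n .
\]
Here $\Phi(a,0)=\phi(a)$, and $\psi(a'):=\Phi(0,a')$ is the function \eqref{eq:phi} with parameters $c',\beta'$.

With the same thresholds, the process agrees with the uncontrolled one up to time $\tau$. This gives (a), (b) and the limits for $\tau_{1\to2}$, $\tau$ and $Y_2(\tau)$. From now on, condition on $\cO$ and work on $\cG\cap\{\tau\le2\ell\}$, which holds w.h.p.

\emph{Community 1.} Exposures in community $1$ have $a'=0$, so Proposition~\ref{prop:ode} holds for $j=1$. So do Proposition~\ref{prop:lower} and the last bound of Proposition~\ref{prop:upper}, which use only that case and $Y_\cT\le\mu n$. Hence $Y_1(2\ell)$ and $Y_1(T)$ are both $(r_\infty+o(1))n$.

\emph{Community 2.} The members of $U_2$ still share a pressure, whose value at time $T$ we call $h$. Each traveler, and each member of $U_2$ infected by time $\tau$, contributes $O(1/n)$ to $h$. Any other member $u$ of $U_2$ contributes at most $\psi(D_u)$, and only if $Q_u\le h$. By (G3),
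\[
h\le O\Bigl(\mu+\frac{Y_2(\tau)}n\Bigr)+\int_0^\infty\psi'(x)N_2(h,x)\,dx
\le O\Bigl(\mu+\frac{Y_2(\tau)}n\Bigr)+(R_0'+O(\eta))h .
\]
Since $R_0'<1$, we get $nh=O(\mu n+Y_2(\tau))$. Using (G3) once more,
\[
Y_2(\tau)\le Y_2(T)\le N_2(h,0)+\mu n=O(\mu n+Y_2(\tau)).
\]
Thus $\ln Y_2(T)/\ln n\pto1-\alpha$.

\emph{Extinction.} In Proposition~\ref{prop:end}, replace the hypothesis on $S_2$ by $\tau\le2\ell$. Define open pairs inside $U_2$ using $\xi',\beta'$, and call a pair containing a traveler open if $\xi=1$ or $\xi'=1$. For $u\in U_2$, the sum of $M_{uv}$ over non-travelers is at most $c'\,\E[e^{\theta D}(1-e^{-\beta'D})]$, which tends to $R_0'<1$ as $\theta\to0$. Entries involving a traveler are at most $2(c+c')/n$. The proof then goes through with new constants $\theta,\kappa,B$. So w.h.p.\ the epidemic is over by time $C\ln n<T$, and $R_j(\infty)=Y_j(T)$ for $j=1,2$.
\end{proof}

\end{document}
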